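\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{thm-restate}
\usepackage{xcolor}
\usepackage[lined,boxed,ruled,norelsize,algo2e,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue!70!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\allowdisplaybreaks

\newcommand{\defeq}{:=}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\Brack}[1]{\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
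\newcommand{\dd}{\textup{d}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\tilt}{\mathcal{T}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\dkl}{D_{\textup{KL}}}
\newcommand{\ren}{\mathcal{R}}
\newcommand{\Ferm}{F_{\textup{erm}}}
\newcommand{\Fsco}{F_{\textup{sco}}}

\title{Entropic Mixing for Functional Stochastic Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional stochastic localization of Gu, Shi and Tian yields a proximal sampler adapted to the geometry of a log-Laplace transform. Their $\chi^2$ mixing bound loses polynomial factors without a warm start, and they asked for an entropic counterpart. We prove one for every log-Laplace transform. If the target on $\R^d$ is $\alpha$-strongly log-concave relative to the transform, then $k$ steps from the mode, with localization parameter $\tau$, reach KL divergence at most $d/((1+\alpha/\tau)^k-1)$. This follows from a bound for arbitrary initializations, whose coefficient is optimal for every $\alpha$, $\tau$ and $k$. We also give a R\'enyi mixing bound under a functional log-Sobolev inequality, and show that uniform contraction of the KL divergence fails under either hypothesis. As an application, we remove the warm start assumption from their zeroth-order algorithm for private convex optimization, and extend its query complexity from $\ell_p$ norms to all norms.
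\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

The proximal sampler \cite{LST21,CCSW22} is the Markov chain associated with Eldan's stochastic localization \cite{Eld13,CE22}. It reduces sampling from a density $\pi$ to sampling from copies of $\pi$ that have been multiplied by a Gaussian. Building on \cite{GLLST25}, Gu, Shi and Tian \cite{GST26} showed that the Gaussian can be replaced by $\exp(-\tau\psi)$, for any $\tau\in\N$ and any \emph{log-Laplace transform} (LLT)
\[
\psi(\vx)=\vhi^\sharp(\vx)\defeq\log\int\exp\Par{\inprod{\vx}{\vy}-\vhi(\vy)}\dd\vy .
\]
The resulting chain is Algorithm~\ref{alg:prox}, where $\tilt_{\vx}f$ is the probability density proportional to $\exp(\inprod{\vx}{\cdot})f$. We write $\mu_k$ for the law of its iterate $\vx_k$. The main theorem of \cite{GST26} states that if $\vhi$ is convex and $\pi$ satisfies a Poincar\'e inequality with constant $\alpha$ in the metric $\nabla^2\psi$, then
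\begin{equation}\label{eq:gst}
\chi^2(\mu_k\|\pi)\le(1+\alpha/\tau)^{-2k}\chi^2(\mu_0\|\pi).
\end{equation}
The basic example is $\pi\propto\exp(-V)$ with $V-\alpha\psi$ convex, which we write as $V\succeq\alpha\psi$.

\begin{algorithm2e}[ht]
\caption{The LLT proximal sampler of \cite{GST26}}\label{alg:prox}
\DontPrintSemicolon
\textbf{Input:} target $\pi$, LLT $\psi=\vhi^\sharp$, integers $\tau,T\ge1$, starting point $\vx_0\sim\mu_0$\;
\For{$k=0,\dots,T-1$}{
$\vy_k\gets$ sum of $\tau$ independent draws from $\tilt_{\vx_k}\exp(-\vhi)$\tcp*{forward step}
$\vx_{k+1}\sim\tilt_{\vy_k}(\exp(-\tau\psi)\pi)$\tcp*{backward step}
}
\textbf{Return:} $\vx_T$
\end{algorithm2e}

\paragraph{Cold starts.} For $\alpha\le\tau$, the mixing time given by \eqref{eq:gst} is of order $\frac\tau\alpha\log\beta$, where $\beta\defeq\chi^2(\mu_0\|\pi)$. An explicit initialization typically has $\log\beta$ polynomial in the dimension. For quadratic $\psi$ this loss is avoidable: under strong log-concavity or a log-Sobolev inequality the KL divergence contracts, so $\log\beta$ becomes $\log\log\beta$ \cite{CCSW22}. Some hypothesis beyond Poincar\'e is needed even there. For instance, if $\pi\propto e^{-|x|}$ and the chain starts at distance $L\approx\log\beta$, it needs $\Omega(L)$ steps.

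The main open question of \cite{GST26} is whether \eqref{eq:gst} has an entropic strengthening for general $\psi$. Their Appendix~D gives one for $V\succeq\alpha\psi$ under an extra assumption on $\vhi$. That assumption is verified there only for quadratics, and they report numerical evidence that it can fail.

\paragraph{Applications to privacy.} The same gap affects the main application of \cite{GST26}, private convex optimization in $\ell_p$ norms from value queries. Their query complexity is nearly optimal only when a warm start is supplied, and the explicit start they have costs a polynomial factor.

\subsection{Our approach}\label{ssec:approach}

We measure the initialization by a transport cost. Let $D^\psi$ be the Bregman divergence of $\psi$, and let $W^\psi(\rho\|\mu)$ be the infimum of $\E[D^\psi(Z\|X)]$ over couplings of $Z\sim\rho$ and $X\sim\mu$. Let $\Omega$ be the interior of $\{\psi<\infty\}$. Our main result needs no assumption on $\vhi$, not even convexity.

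\begin{restatable}{theorem}{restatemain}\label{thm:main}
Let $\psi\defeq\vhi^\sharp$, $\alpha>0$, and let $\pi\propto\exp(-V)$ be a density on $\Omega$ with $V\succeq\alpha\psi$. For every probability measure $\mu_0$ on $\Omega$ and every $k\ge1$, Algorithm~\ref{alg:prox} satisfies
\begin{equation}\label{eq:main}
\dkl(\mu_k\|\pi)\le\frac{\alpha}{(1+\alpha/\tau)^k-1}\,W^\psi(\pi\|\mu_0).
\end{equation}
If $\mu_0$ is the point mass at a minimizer of $V$, then $\alpha W^\psi(\pi\|\mu_0)\le d$.
\end{restatable}

From the mode, $\lceil(1+\frac\tau\alpha)\log(1+\frac d\eps)\rceil$ iterations therefore give KL divergence at most $\eps$. The potential $V$ may be nonsmooth and may include convex constraints. Corollary~\ref{cor:starts} treats other initializations. In particular, from any start with $\chi^2(\mu_0\|\pi)\le\beta$, it replaces $\log\beta$ in the mixing time by $\log\log\beta+\log\kappa$, where $\kappa$ measures the asymmetry of $D^\psi$.

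\paragraph{A three-point inequality.} The proof parallels the analysis of the Bregman proximal point method \cite{CT93}. We show that each iteration satisfies
\begin{equation}\label{eq:onestep}
(\tau+\alpha)W^\psi(\pi\|\mu_{k+1})+\dkl(\mu_{k+1}\|\pi)\le\tau W^\psi(\pi\|\mu_k).
\end{equation}
Two of the ingredients already appear in Appendix~D, \cite{GST26}: the KL divergence between two tilts is a Bregman divergence, and log-concave measures obey a Bregman transport inequality. There they are used to couple two copies of the chain. That route passes through a transport cost in the $\vy$ variable, and the extra assumption is needed to return to the $\vx$ variable.

We run only one copy. We couple $\vx_k$ with a comparator $Z\sim\pi$, and leave $Z$ in place while $\vy_k$ is drawn. The pair $(Z,\vy_k)$ is then close in KL divergence to the stationary joint law of the sampler. By the chain rule, this divergence has two parts. The marginal part controls $\dkl(\mu_{k+1}\|\pi)$, and the conditional part pays for a new coupling of $Z$ with $\vx_{k+1}$. No transport in $\vy$ takes place.

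\paragraph{Optimality.} Proposition~\ref{prop:sharp} shows that \eqref{eq:main} is best possible in three respects, already for one smooth, strongly convex $\vhi$ on $\R$. Its coefficient cannot be lowered for any $\alpha$, $\tau$ or $k$. There is no contraction $\dkl(\mu_k\|\pi)\le c\,\dkl(\mu_0\|\pi)$ with $c=c(\vhi,\alpha,\tau,k)<1$, so the literal analog of the Euclidean result is false. Lastly, the left side cannot be replaced by a R\'enyi divergence of order above one. In our example $\chi^2$ mixing takes $(\log\beta)^{1-o(1)}$ iterations, whereas KL mixing takes $O(\log\log\beta)$.

\paragraph{Beyond log-concavity.} The bound \eqref{eq:gst} also covers targets that are not log-concave. We improve its dependence on $\beta$ for such targets under a log-Sobolev inequality (Definition~\ref{def:lsi}). Below, $\ren_q$ is the R\'enyi divergence of order $q$, so $\ren_2=\log(1+\chi^2)$.

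\begin{restatable}{theorem}{restatelsi}\label{thm:lsi}
Let $\vhi$ be convex, $\psi\defeq\vhi^\sharp$, and let $\pi$ satisfy an $\alpha$-$\psi$-LSI. Let $q\ge2$ and $R_k\defeq\ren_q(\mu_k\|\pi)$, with $R_0<\infty$. Then for all $k\ge0$, Algorithm~\ref{alg:prox} satisfies
\begin{equation}\label{eq:lsi}
\frac{\alpha}{q^2}R_{k+1}\le2\tau(R_k-R_{k+1})+(R_k-R_{k+1})^2 .
\end{equation}
Consequently, for $0<\eps\le R_0/2$, we have $R_k\le\eps$ after a number of iterations that is
\[
O\Par{\Par{1+\frac{q^2\tau}{\alpha}}\log\frac{R_0}{\eps}+q\sqrt{\frac{R_0}{\alpha}}}.
\]
\end{restatable}

For $q=2$, this turns $\frac\tau\alpha\log\beta$ into $\frac\tau\alpha\log\log\beta+\sqrt{(\log\beta)/\alpha}$. The square root term is absent in the Euclidean case, but in general its dependence on $R_0$ is tight up to a logarithm (Proposition~\ref{prop:sharplsi}).

\paragraph{Private convex optimization.} In Section~\ref{sec:dp} we obtain the excess risk bounds of Corollary~2, \cite{GST26}, without a warm start. Up to logarithmic factors, we use $1+n^2\eps^2$ value queries for the empirical risk and $1+\min(n^2\eps^2,nd)$ for the population risk. These are the counts that \cite{GST26} obtain conditionally for $\ell_p$ norms. We also show that any strongly convex regularizer can be replaced by an LLT at a constant factor loss, so our query bounds hold in every norm (Corollary~\ref{cor:dp}).

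\subsection{Prior work}

\paragraph{Proximal sampling.} For quadratic $\psi$, KL bounds from a Wasserstein initialization, and KL and R\'enyi bounds under a log-Sobolev inequality, are given in \cite{LST21,CCSW22}. The KL rate in that case is $(1+\alpha/\tau)^{-2k}$, which Proposition~\ref{prop:sharp} rules out for general $\psi$. The LLT sampler with $\tau=1$ was introduced and analyzed from a warm start in \cite{GLLST25}. The closest work on cold starts is \cite{GSTY26}. It samples from polytopes by annealing the logarithmic barrier, so that \eqref{eq:gst} is always applied from a warm start, with a schedule governed by the barrier parameter. Theorem~\ref{thm:main} concerns the unmodified chain and involves no such parameter. We do not improve their running time for polytopes.

\paragraph{Mirror Langevin dynamics.} The use of $W^\psi(\pi\|\cdot)$ as a potential function is due to Ahn and Chewi \cite{AC21}, who analyzed a biased discretization of the mirror Langevin diffusion. The continuous-time counterparts of \eqref{eq:main} and \eqref{eq:onestep} appear in Lemma~5.2, \cite{CCRZ26}. That work derives a high-accuracy sampler, assuming also that $V$ is relatively smooth and relatively Lipschitz and that mirror Brownian motion can be simulated exactly. A different Gibbs sampler approximating the diffusion is analyzed in $\chi^2$ by \cite{CKP26}.

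\paragraph{Transport inequalities and Bregman methods.} The transport inequality we use is due to Bobkov and Ledoux \cite{BL00} and Cordero-Erausquin \cite{Cor17}. The coefficient in \eqref{eq:main}, and the summation that produces it, are familiar from relatively strongly convex optimization \cite{LFN18}. Our lower bound is inspired by the nearly piecewise linear worst cases for Bregman methods in \cite{DTdB22}.

\section{Preliminaries}\label{sec:prelims}

We mostly follow the notation of \cite{GST26}. Vectors are bold, random variables are uppercase, and Markov kernels are sans serif. Densities are identified with the measures they define.

\paragraph{Probability.} For $\mu\ll\nu$ and $q>1$, let $\dkl(\mu\|\nu)\defeq\E_\mu[\log\frac{\dd\mu}{\dd\nu}]$ and $\ren_q(\mu\|\nu)\defeq\frac1{q-1}\log\E_\nu[(\frac{\dd\mu}{\dd\nu})^q]$. Both are infinite if $\mu\not\ll\nu$. Both satisfy the data processing inequality, and $\dkl\le\ren_q$.

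\begin{fact}[Donsker--Varadhan]\label{fact:dv}
For every $\mu$-integrable $F$, we have $\E_\mu[F]-\log\E_\nu[e^F]\le\dkl(\mu\|\nu)$. The supremum of the left side over bounded measurable $F$ equals $\dkl(\mu\|\nu)$.
\end{fact}

\paragraph{Convexity.} A function $f$ is $\sigma$-strongly convex in a norm $\norm{\cdot}$ if, for all $\vx,\vz$ and $s\in[0,1]$,
\[f((1-s)\vx+s\vz)\le(1-s)f(\vx)+sf(\vz)-\tfrac\sigma2s(1-s)\norm{\vx-\vz}^2.\]
It is $M$-smooth if it is differentiable and $f(\vx+\vh)\le f(\vx)+\inprod{\nabla f(\vx)}{\vh}+\frac M2\norm{\vh}^2$ for all $\vx,\vh$. The dual norm is $\norm{\cdot}_*$.

\begin{fact}[Pr\'ekopa--Leindler]\label{fact:pl}
Let $s\in(0,1)$, and let measurable $f,g,h:\R^d\to\R_{\ge0}$ satisfy $h((1-s)\vx+s\vz)\ge f(\vx)^{1-s}g(\vz)^s$ for all $\vx,\vz$. Then $\int h\ge(\int f)^{1-s}(\int g)^s$.
\end{fact}

We also use a standard dilation bound.

\begin{fact}\label{fact:dilate}
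Let $U:\R^d\to[0,\infty]$ be convex with $U(\vzero)=0$, and let $\nu\propto\exp(-U)$ be a density. Then $\int e^{-sU}\le s^{-d}\int e^{-U}$ for all $s\in(0,1)$, and $\E_\nu[U]\le d$.
\end{fact}
\begin{proof}
The first claim follows from $U(s\vx)\le sU(\vx)$. By Jensen's inequality it implies $(1-s)\E_\nu[U]\le-d\log s$. Now divide by $1-s$ and let $s\to1$.
\end{proof}

\paragraph{Log-Laplace transforms.} Throughout, $\vhi:\R^d\to\R\cup\{\infty\}$ is measurable and finite on a set of positive measure, $\psi\defeq\vhi^\sharp$, and the open convex set $\Omega$ is nonempty. On $\Omega$ the function $\psi$ is smooth, and $\nabla\psi(\vx)$ and $\nabla^2\psi(\vx)\succ0$ are the mean and covariance of $\tilt_{\vx}\exp(-\vhi)$. The target and all iterates live on $\Omega$, and potentials may take the value $\infty$. For $\vx,\vz\in\Omega$, let
\[
D^\psi(\vz\|\vx)\defeq\psi(\vz)-\psi(\vx)-\inprod{\nabla\psi(\vx)}{\vz-\vx}\ge0.
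\]
If $\vw=(1-s)\vx+s\vz$ with $s\in(0,1)$, then $(1-s)\psi(\vx)+s\psi(\vz)-\psi(\vw)=sD^\psi(\vz\|\vx)-D^\psi(\vw\|\vx)$. Hence $U\succeq\lambda\psi$ implies
\begin{equation}\label{eq:relconv}
U(\vw)\le(1-s)U(\vx)+sU(\vz)-s\lambda D^\psi(\vz\|\vx)+\lambda D^\psi(\vw\|\vx).
\end{equation}

\begin{fact}[Kantorovich duality, Theorem 5.10(i), \cite{Vil09}]\label{fact:kant}
Let $\lambda>0$. Call a pair $(u,v)$ of bounded continuous functions on $\Omega$ \emph{$\lambda$-admissible} if $u(\vz)-v(\vx)\le\lambda D^\psi(\vz\|\vx)$ for all $\vx,\vz\in\Omega$. Then $\lambda W^\psi(\rho\|\mu)$ is the supremum of $\E_\rho[u]-\E_\mu[v]$ over $\lambda$-admissible pairs.
\end{fact}

When $\vhi$ is convex, $\psi$ is self-concordant (\cite{BE19} and Lemma~4, \cite{GLLST25}). We need the following consequence for Theorem~\ref{thm:lsi} only. Here $\norm{\vh}_{\mathbf A}^2\defeq\vh^\top\mathbf A\vh$.

\begin{fact}[Theorems 4.1.5 and 4.1.8, \cite{Nes04}]\label{fact:sc}
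Let $\vhi$ be convex, $\vx\in\Omega$, and $s\defeq\norm{\vh}_{\nabla^2\psi(\vx)}<1$. Then $\vx+\vh\in\Omega$ and $D^\psi(\vx+\vh\|\vx)\le-s-\log(1-s)\le\frac{s^2}{2(1-s)}$.
\end{fact}

\begin{definition}[$\psi$-LSI]\label{def:lsi}
A positive density $\pi$ on $\Omega$ satisfies an $\alpha$-$\psi$-log-Sobolev inequality (LSI) if every smooth $f$ with $\E_\pi[f^2]=1$ has
\[\E_\pi[f^2\log f^2]\le\frac2\alpha\E_\pi\Brack{\norm{\nabla f}^2_{(\nabla^2\psi)^{-1}}}.\]
\end{definition}

\paragraph{Joint distribution.} Let $m_\tau$ be the $\tau$-fold convolution of $\exp(-\vhi)$. Tilting commutes with convolution, so the forward step from $\vx$ has law
\[
\sfK_{\vx}(\dd\vy)=\exp\Par{\inprod{\vx}{\vy}-\tau\psi(\vx)}m_\tau(\dd\vy),
\]
whose mean is $\tau\nabla\psi(\vx)$. Write $\mu\sfK\defeq\int\sfK_{\vx}\,\mu(\dd\vx)$ and $(\sfK g)(\vx)\defeq\E_{\sfK_{\vx}}[g]$. Algorithm~\ref{alg:prox} is the Gibbs sampler for
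\[
\tpi(\dd\vx,\dd\vy)\defeq\pi(\dd\vx)\sfK_{\vx}(\dd\vy)=(\pi\sfK)(\dd\vy)\,\pi^{\vy}(\dd\vx),\qquad\pi^{\vy}\defeq\tilt_{\vy}(\exp(-\tau\psi)\pi).
\]
By Tonelli's theorem, $\pi^{\vy}$ is normalizable for $m_\tau$-almost every $\vy$; for other $\vy$ we set $\pi^{\vy}\defeq\pi$. Every $\mu\sfK$ has the same null sets as $m_\tau$, so this convention does not affect the chain from any start. One iteration maps $\mu$ to $\mu\sfP\defeq\int\pi^{\vy}\,(\mu\sfK)(\dd\vy)$, and $\pi\sfP=\pi$. By data processing,
\begin{equation}\label{eq:dpi}
\dkl(\mu\sfP\|\pi)\le\dkl(\mu\sfK\|\pi\sfK)\le\dkl(\mu\|\pi),
\end{equation}
and the same holds for $\ren_q$.

\section{A Three-Point Inequality}\label{sec:threepoint}

This section proves \eqref{eq:onestep}, in a form that allows an arbitrary comparator $\rho$.

\subsection{Bregman transport}

We need the transport inequality of \cite{BL00,Cor17} for potentials that may be nonsmooth or infinite. We include the Pr\'ekopa--Leindler argument of \cite{BL00}, adapted to this setting.

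\begin{lemma}\label{lem:transport}
Let $\lambda>0$, and let $\nu\propto\exp(-U)$ be a density on $\Omega$ with $U\succeq\lambda\psi$. Every $\lambda$-admissible pair $(u,v)$ satisfies $\log\E_\nu[e^u]\le\E_\nu[v]$. Consequently, $\lambda W^\psi(\rho\|\nu)\le\dkl(\rho\|\nu)$ for all $\rho$.
\end{lemma}
\begin{proof}
Let $C\subset\Omega$ be compact and convex with $\nu(C)>0$, and let $\nu_C$ be $\nu$ conditioned on $C$. Since $\nabla^2\psi$ is bounded on $C$, there is $M<\infty$ such that $\lambda D^\psi(\vw\|\vx)\le Ms^2$ for all $\vx,\vz\in C$ and $s\in(0,1)$, where $\vw=(1-s)\vx+s\vz$. By \eqref{eq:relconv} and admissibility,
\[
e^{Ms^2-U(\vw)}\ge\Par{e^{-U(\vx)-\frac s{1-s}v(\vx)}}^{1-s}\Par{e^{-U(\vz)+u(\vz)}}^s .
\]
Apply Fact~\ref{fact:pl} to these three functions, set to zero outside $C$, and divide by $\int_Ce^{-U}$. Together with Jensen's inequality, this gives
\[
e^{Ms^2}\ge\E_{\nu_C}\Brack{e^{-\frac s{1-s}v}}^{1-s}\E_{\nu_C}[e^u]^s\ge e^{-s\E_{\nu_C}[v]}\,\E_{\nu_C}[e^u]^s .
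\]
Thus $\log\E_{\nu_C}[e^u]\le\E_{\nu_C}[v]+Ms$. Let $s\to0$, and then let $C$ increase to $\Omega$. As $u$ and $v$ are bounded, the first claim follows. Fact~\ref{fact:dv} then gives $\E_\rho[u]-\E_\nu[v]\le\dkl(\rho\|\nu)$, and Fact~\ref{fact:kant} gives the second claim.
\end{proof}

\subsection{The forward and backward steps}

Let $\gamma$ be the joint law of the comparator and the output of the forward step. The next two lemmas bound $\dkl(\gamma\|\tpi)$ from above and from below.

\begin{lemma}\label{lem:forward}
Let $(Z,X)$ be a coupling of probability measures $\rho$ and $\mu$ on $\Omega$. Given $(Z,X)$, draw $Y\sim\sfK_X$, and let $\gamma$ be the law of $(Z,Y)$. Then
\[\dkl(\gamma\|\tpi)\le\dkl(\rho\|\pi)+\tau\E[D^\psi(Z\|X)].\]
\end{lemma}
\begin{proof}
We have $\log\frac{\dd\sfK_{\vx}}{\dd\sfK_{\vz}}(\vy)=\tau\psi(\vz)-\tau\psi(\vx)-\inprod{\vy}{\vz-\vx}$. Averaging over $\vy\sim\sfK_{\vx}$ shows that $\dkl(\sfK_{\vx}\|\sfK_{\vz})=\tau D^\psi(\vz\|\vx)$. Let $\mathsf Q_{\vz}$ be the law of $X$ given $Z=\vz$, and consider the two laws
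\[
\rho(\dd\vz)\,\mathsf Q_{\vz}(\dd\vx)\,\sfK_{\vx}(\dd\vy)\qquad\text{and}\qquad\pi(\dd\vz)\,\mathsf Q_{\vz}(\dd\vx)\,\sfK_{\vz}(\dd\vy).
\]
By the chain rule, the KL divergence of the first from the second is $\dkl(\rho\|\pi)+\tau\E[D^\psi(Z\|X)]$. Their $(\vz,\vy)$ marginals are $\gamma$ and $\tpi$, so data processing gives the claim.
\end{proof}

The lower bound amounts to conditioning on $Y$ and applying Lemma~\ref{lem:transport} to each $\pi^{\vy}$. We argue in the dual, which avoids selecting couplings measurably in $\vy$.

\begin{lemma}\label{lem:backward}
Let $\pi\propto\exp(-V)$ with $V\succeq\alpha\psi$ and $\alpha\ge0$. Every coupling $\gamma$ of $\rho$ and $\mu\sfK$ satisfies
\[\dkl(\gamma\|\tpi)\ge(\tau+\alpha)W^\psi(\rho\|\mu\sfP)+\dkl(\mu\sfK\|\pi\sfK).\]
\end{lemma}
\begin{proof}
Let $(u,v)$ be $(\tau+\alpha)$-admissible, and let $g:\R^d\to\R$ be bounded and measurable. Define the bounded function
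\[F(\vz,\vy)\defeq u(\vz)-\E_{\pi^{\vy}}[v]+g(\vy).\]
For almost every $\vy$, the potential of $\pi^{\vy}$ is $V+\tau\psi-\inprod{\vy}{\cdot}\succeq(\tau+\alpha)\psi$. So by Lemma~\ref{lem:transport},
\[
\E_{\tpi}[e^F]=\E_{\vy\sim\pi\sfK}\Brack{e^{g(\vy)}\,e^{-\E_{\pi^{\vy}}[v]}\,\E_{\pi^{\vy}}[e^u]}\le\E_{\pi\sfK}[e^g].
\]
By the definition of $\mu\sfP$, we have $\E_\gamma[F]=\E_\rho[u]-\E_{\mu\sfP}[v]+\E_{\mu\sfK}[g]$. Fact~\ref{fact:dv} now yields
\[
\dkl(\gamma\|\tpi)\ge\big(\E_\rho[u]-\E_{\mu\sfP}[v]\big)+\big(\E_{\mu\sfK}[g]-\log\E_{\pi\sfK}[e^g]\big).
\]
Take the supremum over $(u,v)$ using Fact~\ref{fact:kant}, and over $g$ using Fact~\ref{fact:dv}.
\end{proof}

\begin{proposition}\label{prop:threepoint}
Let $\pi\propto\exp(-V)$ with $V\succeq\alpha\psi$ and $\alpha\ge0$. For all probability measures $\rho,\mu$ on $\Omega$,
\[
(\tau+\alpha)W^\psi(\rho\|\mu\sfP)+\dkl(\mu\sfK\|\pi\sfK)\le\tau W^\psi(\rho\|\mu)+\dkl(\rho\|\pi).
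\]
\end{proposition}
\begin{proof}
The law $\gamma$ in Lemma~\ref{lem:forward} is a coupling of $\rho$ and $\mu\sfK$. Combine Lemmas~\ref{lem:forward} and~\ref{lem:backward}, and take the infimum over couplings $(Z,X)$.
\end{proof}

\section{Mixing of the LLT Proximal Sampler}\label{sec:mixing}

\subsection{Log-concave targets}

Our main result follows by summing Proposition~\ref{prop:threepoint} along the chain.

\restatemain*
\begin{proof}
Let $W_j\defeq W^\psi(\pi\|\mu_j)$, $H_j\defeq\dkl(\mu_j\|\pi)$ and $\lambda\defeq1+\frac\alpha\tau$. We may assume $W_0<\infty$. Proposition~\ref{prop:threepoint} with $\rho=\pi$, together with \eqref{eq:dpi}, gives \eqref{eq:onestep}. In particular every $W_j$ is finite, and
\[\lambda^jH_{j+1}\le\tau\lambda^jW_j-\tau\lambda^{j+1}W_{j+1}.\]
The sequence $H_j$ is nonincreasing by \eqref{eq:dpi}, so summing over $0\le j<k$ yields
\begin{equation}\label{eq:telescope}
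H_k\sum_{j=0}^{k-1}\lambda^j+\tau\lambda^kW_k\le\tau W_0 .
\end{equation}
The sum equals $\frac\tau\alpha(\lambda^k-1)$, which proves \eqref{eq:main}.

Now let $\vx_0\in\Omega$ minimize $V$. Apply \eqref{eq:relconv} to $V\succeq\alpha\psi$ with $\vx=\vx_0$, and use $V(\vw)\ge V(\vx_0)$ and $D^\psi(\vw\|\vx_0)=O(s^2)$. Dividing by $s$ and letting $s\to0$ gives $\alpha D^\psi(\vz\|\vx_0)\le V(\vz)-V(\vx_0)$ for all $\vz\in\Omega$. By Fact~\ref{fact:dilate}, the right side has mean at most $d$ under $\pi$.
\end{proof}

Inequality \eqref{eq:telescope} also shows that $W_k\le\lambda^{-k}W_0$. It remains valid for $\alpha=0$, so every log-concave target satisfies $\dkl(\mu_k\|\pi)\le\frac\tau kW^\psi(\pi\|\mu_0)$. The next result covers starts that do not require the mode.

\begin{corollary}\label{cor:starts}
In the setting of Theorem~\ref{thm:main}, let $\calX\subseteq\Omega$ be convex with $\pi(\calX)=1$.
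\begin{enumerate}
\item[(1)] If the chain starts at a minimizer $\vx_0$ of $\psi$ over $\calX$, then
\[\dkl(\mu_k\|\pi)\le\frac{\alpha\,(\sup_{\calX}\psi-\psi(\vx_0))}{(1+\alpha/\tau)^k-1}.\]
\item[(2)] If $D^\psi(\vz\|\vx)\le\kappa D^\psi(\vx\|\vz)$ for all $\vx,\vz\in\calX$, then for every $\mu_0\ll\pi$,
\[\dkl(\mu_k\|\pi)\le\frac{\kappa\,\dkl(\mu_0\|\pi)}{(1+\alpha/\tau)^k-1}\le\frac{\kappa\log(1+\chi^2(\mu_0\|\pi))}{(1+\alpha/\tau)^k-1}.\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), first-order optimality gives $D^\psi(\vz\|\vx_0)\le\psi(\vz)-\psi(\vx_0)$ on $\calX$. For (2), the hypothesis and Lemma~\ref{lem:transport} give $\alpha W^\psi(\pi\|\mu_0)\le\kappa\alpha W^\psi(\mu_0\|\pi)\le\kappa\dkl(\mu_0\|\pi)$.
\end{proof}

One may take $\kappa$ to be the condition number of $\psi$ on $\calX$ in any norm. It enters the mixing time only through $\log\kappa$.

\subsection{Log-Sobolev targets}

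The proof of \eqref{eq:gst} in \cite{GST26} bounds $\nabla\sfK g$ by the conditional variance of $g$. We follow the same plan with a conditional R\'enyi divergence.

\begin{lemma}\label{lem:gradient}
Let $\vhi$ be convex and $q>1$. Let $g\ge0$ be such that $f\defeq\sfK g$ is positive and finite on $\Omega$, and define $\ell\defeq\frac1{q-1}\log(\sfK(g^q)/f^q)$. Then $f$ is smooth, $\ell\ge0$, and everywhere on $\Omega$,
\[\norm{\nabla\log f}^2_{(\nabla^2\psi)^{-1}}\le4\tau\ell+2\ell^2.\]
\end{lemma}
\begin{proof}
The function $e^{\tau\psi}f$ is the Laplace transform of $g\,m_\tau$, so it is smooth on $\Omega$ and can be differentiated under the integral. Fix $\vx$, and let $\nu\defeq g\,\sfK_{\vx}/f(\vx)$, a probability measure. Then
\[\nabla\log f(\vx)=\E_\nu[Y]-\tau\nabla\psi(\vx),\qquad\ell(\vx)=\ren_q(\nu\|\sfK_{\vx})\ge\dkl(\nu\|\sfK_{\vx}).\]
Let $\norm{\vh}_{\nabla^2\psi(\vx)}=s\in(0,1)$. Fact~\ref{fact:dv} with $F(\vy)=\inprod{\vh}{\vy-\tau\nabla\psi(\vx)}$, followed by Fact~\ref{fact:sc}, gives
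\[
\inprod{\vh}{\nabla\log f(\vx)}\le\ell(\vx)+\tau D^\psi(\vx+\vh\|\vx)\le\ell(\vx)+\frac{\tau s^2}{2(1-s)}.
\]
Maximizing over the direction of $\vh$, we obtain
\[\norm{\nabla\log f}_{(\nabla^2\psi)^{-1}}\le\inf_{s\in(0,1)}\Par{\ell+\frac{1-s}{s}\,\ell+\frac{s}{1-s}\cdot\frac\tau2}=\ell+\sqrt{2\tau\ell}.\]
Squaring and using $(a+b)^2\le2a^2+2b^2$ finishes the proof.
\end{proof}

\restatelsi*
\begin{proof}
By data processing, $R_k$ is finite and $\Delta\defeq R_k-R_{k+1}\ge0$. Let $g\defeq\frac{\dd(\mu_k\sfK)}{\dd(\pi\sfK)}$. By Bayes' rule, $f\defeq\sfK g$ is the density of $\mu_{k+1}$ with respect to $\pi$. It is positive, and it is finite almost everywhere on $\Omega$. A Laplace transform is finite on a convex set, so $f$ is finite on all of $\Omega$ and Lemma~\ref{lem:gradient} applies.

Define the probability measure $\hat\pi\defeq e^{-(q-1)R_{k+1}}f^q\pi$. We first recall the bound $\dkl(\hat\pi\|\pi)\ge R_{k+1}$ of \cite{VW19}. Since $0\le\dkl(\hat\pi\|\mu_{k+1})=(q-1)(\E_{\hat\pi}[\log f]-R_{k+1})$, we indeed have
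\[\dkl(\hat\pi\|\pi)=q\,\E_{\hat\pi}[\log f]-(q-1)R_{k+1}\ge R_{k+1}.\]
Applying the LSI to $(\dd\hat\pi/\dd\pi)^{1/2}$, and then Lemma~\ref{lem:gradient}, gives
\begin{equation}\label{eq:lsistep}
R_{k+1}\le\frac{q^2}{2\alpha}\E_{\hat\pi}\Brack{\norm{\nabla\log f}^2_{(\nabla^2\psi)^{-1}}}\le\frac{q^2}{\alpha}\E_{\hat\pi}\Brack{2\tau\ell+\ell^2}.
\end{equation}
Next, by data processing for the forward step,
\[\E_{\hat\pi}\Brack{e^{(q-1)\ell}}=e^{-(q-1)R_{k+1}}\,\E_{\pi\sfK}[g^q]\le e^{(q-1)\Delta}.\]
As a function of $\xi=e^{(q-1)\ell}\ge1$, the quantity $2\tau\ell+\ell^2$ has derivative $\frac{2(\tau(q-1)+\log\xi)}{(q-1)^2\xi}$. This is positive, and it is nonincreasing because $\tau(q-1)\ge1$. Jensen's inequality thus gives $\E_{\hat\pi}[2\tau\ell+\ell^2]\le2\tau\Delta+\Delta^2$, and \eqref{eq:lsi} follows from \eqref{eq:lsistep}.

For the iteration count, let $a\defeq\alpha/q^2$. By \eqref{eq:lsi}, either $\Delta\ge\frac a{4\tau}R_{k+1}$ or $\Delta\ge\sqrt{aR_{k+1}/2}$. Since $\sqrt{R_k}-\sqrt{R_{k+1}}=\Delta/(\sqrt{R_k}+\sqrt{R_{k+1}})$, each step satisfies at least one of
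\[
R_k\ge\Par{1+\frac a{4\tau}}R_{k+1},\qquad R_k\ge4R_{k+1},\qquad\sqrt{R_k}-\sqrt{R_{k+1}}\ge\frac13\sqrt{\frac a2}.
\]
Before $R_k$ reaches $\eps$, there are $O((1+\frac\tau a)\log\frac{R_0}\eps)$ steps of the first two kinds and $O(\sqrt{R_0/a})$ of the third.
\end{proof}

\subsection{Optimality}

The following two examples, proved in Appendix~\ref{app:lower}, justify the optimality claims of Section~\ref{ssec:approach}.

\begin{proposition}\label{prop:sharp}
Let $\vhi(y)\defeq\frac12y^2+e^{-y}$ on $\R$. Fix $\alpha>0$, integers $\tau,k\ge1$, and $0<\theta<\frac{\alpha}{(1+\alpha/\tau)^k-1}$. There is a family of finite potentials $V\succeq\alpha\psi$ and initial densities $\mu_0$, along which $W\defeq W^\psi(\pi\|\mu_0)\to\infty$ and the following hold.
\begin{enumerate}
\item[(1)] Both $\dkl(\mu_0\|\pi)$ and $\dkl(\mu_k\|\pi)$ equal $(\theta+o(1))W$.
\item[(2)] For each fixed $q>1$, $\ren_q(\mu_j\|\pi)=(\theta+o(1))W$ for all $0\le j\le J$, where $J=W^{1-o(1)}$.
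\end{enumerate}
\end{proposition}

By part (2) and Theorem~\ref{thm:lsi}, these targets do not satisfy a $\psi$-LSI with a uniform constant. So Theorem~\ref{thm:main} cannot be obtained by first proving such an inequality.

\begin{proposition}\label{prop:sharplsi}
Let $\vhi$ be $0$ on $(-\infty,0]$ and $\infty$ elsewhere, so that $\psi(x)=-\log x$ on $\Omega=(0,\infty)$. Fix $\alpha>0$ and $\tau\in\N$. There is a target satisfying an $\alpha$-$\psi$-LSI, and a family of initial densities whose KL and R\'enyi divergences from $\pi$ share a common value $R_0\to\infty$, such that $\dkl(\mu_k\|\pi)=(1-o(1))R_0$ whenever $k=o(\sqrt{R_0}/\log R_0)$.
\end{proposition}

\section{Zeroth-Order Private Convex Optimization}\label{sec:dp}

A randomized algorithm $\mathcal M$ is $(\eps,\delta)$-differentially private (DP) if $\Pr[\mathcal M(\mathcal D)\in S]\le e^\eps\Pr[\mathcal M(\mathcal D')\in S]+\delta$ for all events $S$ and all datasets $\mathcal D,\mathcal D'$ differing in one entry.

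\begin{problem}[DP-ERM and DP-SCO]\label{prob:dp}
Let $\eps\in(0,1)$ and $\delta\in(0,\frac12)$. Let $\norm{\cdot}$ be any norm on $\R^d$, and let $\calX$ be compact and convex with nonempty interior. The dataset consists of $n$ i.i.d.\ random functions $f_1,\dots,f_n:\calX\to\R$, each convex and $G$-Lipschitz in $\norm{\cdot}$. A \emph{value query} returns one number $f_i(\vx)$. The goal is an $(\eps,\delta)$-DP algorithm with small expected excess risk for $\Ferm\defeq\frac1n\sum_if_i$ (DP-ERM) or for $\Fsco\defeq\E[f_1]$ (DP-SCO).
\end{problem}

As in \cite{GLLST23}, the geometry enters through a continuous function $r:\calX\to\R$ that is $1$-strongly convex in $\norm{\cdot}$ and has $\max r-\min r\le\Theta$. We translate so that $\vzero\in\calX$ and $r(\vzero)=\min r=0$. With $L\defeq\log\frac1\delta$, define $N$, $b$ and $\mathcal E$ for the two problems by
\begin{equation}\label{eq:params}
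\begin{aligned}
\text{DP-ERM:}\quad&N\defeq\frac{n^2\eps^2}{2L},&&b\defeq1,&&\mathcal E\defeq\frac{\sqrt{dL}}{n\eps},\\
\text{DP-SCO:}\quad&N\defeq\min\Par{\frac{n^2\eps^2}{L},nd},&&b\defeq\frac{NL}{n^2\eps^2}+\frac N{nd},&&\mathcal E\defeq\frac{\sqrt{dL}}{n\eps}+\frac1{\sqrt n}.
\end{aligned}
\end{equation}
In both cases $b\in[1,2]$.

\subsection{Setup}

\paragraph{Mechanism and conditional sampler.} We use the same two external results as \cite{GST26}, where they are Propositions~5 and~6. The first is stated here in the notation \eqref{eq:params}, with $\delta/2$ in place of $\delta$.

\begin{proposition}[Theorems 3 and 4, \cite{GLLST23}; Theorem 6.9, \cite{GLL22}]\label{prop:mechanism}
Let $\bar r:\calX\to\R$ be $1$-strongly convex in $\norm{\cdot}$ with $\max\bar r-\min\bar r\le\bar\Theta$. A sample from the density on $\calX$ proportional to
\[\exp\Par{-\eta\Ferm-\frac{bd}{\bar\Theta}\,\bar r},\qquad\text{where }\eta\defeq\frac1G\sqrt{\frac{bdN}{\bar\Theta}},\]
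is $(\eps,\frac\delta2)$-DP and has expected excess risk $O(G\bar\Theta^{1/2}\mathcal E)$.
\end{proposition}

\begin{proposition}[Proposition 1, \cite{GLLST25}]\label{prop:reject}
Let $\delta'\in(0,\frac12)$, let $U_1,\dots,U_n:\calX\to\R$ be $G'$-Lipschitz in $\norm{\cdot}$, and let $Q:\calX\to\R$ be $10^4(G')^2\log\frac1{\delta'}$-strongly convex in $\norm{\cdot}$. One can sample within total variation distance $\delta'$ of the density on $\calX$ proportional to $\exp(-\frac1n\sum_iU_i-Q)$, using in expectation $O(1)$ value queries to the $U_i$ and $O(1)$ samples from the density on $\calX$ proportional to $\exp(-Q)$.
\end{proposition}

\paragraph{Regularizer construction.} Suitable LLTs for $\ell_p$ norms were constructed in \cite{GLLST25}. The next lemma builds one from an arbitrary $r$.

\begin{lemma}\label{lem:regularizer}
There is a convex $\vhi:\R^d\to\R$ such that $\calX\subset\Omega$, the LLT $\psi=\vhi^\sharp$ is $\sigma$-strongly convex in $\norm{\cdot}$ for $\sigma\defeq\frac d{8\Theta}$, and $0\le\psi(\vx)-\psi(\vzero)\le2d$ for all $\vx\in\calX$.
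\end{lemma}
\begin{proof}
Define
\[h(\vy)\defeq\max_{\vx\in\calX}\Big(\inprod{\vx}{\vy}-\frac d\Theta r(\vx)\Big),\qquad\vhi(\vy)\defeq h(2\vy)+h(-2\vy).\]
The function $h$ is convex, Lipschitz and nonnegative, with $h(\vzero)=0$. As the conjugate of a $\frac d\Theta$-strongly convex function, it is $\frac\Theta d$-smooth in $\norm{\cdot}_*$ \cite{KST09}. Thus $\vhi$ is even, convex, Lipschitz, nonnegative and $\frac1\sigma$-smooth in $\norm{\cdot}_*$, with $\vhi(\vzero)=0$. It grows at least linearly, because $\vhi(\vy)\ge2\max_{\vx,\vx'\in\calX}\inprod{\vx-\vx'}{\vy}-2d$ and $\calX$ has nonempty interior.

For $\vx\in\calX$ we have $2\inprod{\vx}{\vy}\le h(2\vy)+d\le\vhi(\vy)+d$, that is,
\begin{equation}\label{eq:half}
\inprod{\vx}{\vy}-\vhi(\vy)\le\frac d2-\frac{\vhi(\vy)}2 .
\end{equation}
By linear growth, $\psi$ is therefore finite on a neighborhood of $\calX$. By Fact~\ref{fact:dilate} with $s=\frac12$, \eqref{eq:half} also gives $\psi(\vx)\le\psi(\vzero)+\frac d2+d\log2$. Since $\psi$ is even and convex, $\psi(\vx)\ge\psi(\vzero)$.

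Strong convexity is the duality property of LLTs from \cite{GLLST25}. As $\vhi$ need not be twice differentiable, we verify it directly. Let $\vx,\vz\in\Omega$, $\vh\in\R^d$ and $Y\sim\tilt_{\vx}\exp(-\vhi)$. Integration by parts gives $\E[\nabla\vhi(Y)]=\vx$. Shifting the integral that defines $\psi(\vz)$ by $\vh$, and using Jensen's inequality and smoothness,
\begin{align*}
\psi(\vz)-\psi(\vx)&=\log\E\exp\big(\inprod{\vz-\vx}{Y}+\inprod{\vz}{\vh}-\vhi(Y+\vh)+\vhi(Y)\big)\\
&\ge\inprod{\vz-\vx}{\nabla\psi(\vx)}+\inprod{\vz-\vx}{\vh}-\frac1{2\sigma}\norm{\vh}_*^2 .
\end{align*}
Maximizing over $\vh$ gives $D^\psi(\vz\|\vx)\ge\frac\sigma2\norm{\vz-\vx}^2$, which is $\sigma$-strong convexity.
\end{proof}

\subsection{Main application}

\begin{corollary}\label{cor:dp}
For both versions of Problem~\ref{prob:dp}, with $N$ and $\mathcal E$ as in \eqref{eq:params}, there is an $(\eps,\delta)$-DP algorithm with expected excess risk $O(G\sqrt\Theta\,\mathcal E)$ whose expected number of value queries is
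\[O\Par{\Par{1+N\log\frac{nd}\delta}\log\frac{nd}\delta}.\]
\end{corollary}
\begin{proof}
Take $\psi$ and $\sigma$ from Lemma~\ref{lem:regularizer}, and apply Proposition~\ref{prop:mechanism} with $\bar r=\psi/\sigma$ and $\bar\Theta=2d/\sigma=16\Theta$. The density to be sampled is
\[\pi\propto\exp(-\eta\Ferm-\alpha\psi)\text{ on }\calX,\qquad\text{where }\alpha=\tfrac b2\in[\tfrac12,1]\text{ and }\eta^2G^2=\tfrac b2N\sigma\le N\sigma.\]
Its potential, extended by $\infty$ outside $\calX$, satisfies $V\succeq\alpha\psi$. Set
\[
\zeta\defeq\frac\delta{8n},\quad\delta'\defeq\Par{\frac\delta{nd}}^C,\quad\tau\defeq\Big\lceil10^4N\log\frac1{\delta'}\Big\rceil,\quad T\defeq\Big\lceil3\tau\log\Big(1+\frac{4d}{\zeta^2}\Big)\Big\rceil.
\]
Since $T=O(Cn^2\log^2\frac{nd}\delta)$ and $\frac{nd}\delta\ge2$, a large enough universal constant $C$ ensures $T\delta'\le\zeta/2$.

Run Algorithm~\ref{alg:prox} for $T$ iterations from $\vx_0=\vzero$. We have $\log(1+\frac\alpha\tau)\ge\frac1{3\tau}$, so Corollary~\ref{cor:starts}(1) gives $\dkl(\mu_T\|\pi)\le2d/(e^{T/(3\tau)}-1)\le\zeta^2/2$. By Pinsker's inequality, $\mu_T$ is within total variation distance $\zeta/2$ of $\pi$.

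The forward step makes no queries. For the backward step, use Proposition~\ref{prop:reject} with $U_i=\eta f_i$ and $Q=(\tau+\alpha)\psi-\inprod{\vy_k}{\cdot}$. This is valid because $\tau\sigma\ge10^4\eta^2G^2\log\frac1{\delta'}$, and sampling from $\exp(-Q)$ makes no queries. The algorithm thus makes $O(T)$ queries in expectation, which is the stated bound. For every dataset, its output is within total variation distance $\zeta/2+T\delta'\le\zeta$ of $\pi$.

It follows that the algorithm is $(\eps,\frac\delta2+(1+e^\eps)\zeta)$-DP, and hence $(\eps,\delta)$-DP. Strong convexity of $r$ at midpoints shows that $\calX$ has diameter at most $\sqrt{8\Theta}$. The sampling error therefore adds at most $\zeta G\sqrt{8\Theta}=O(G\sqrt\Theta\,\mathcal E)$ to the excess risk.
\end{proof}

If $\calX$ has $\ell_p$ diameter $D$, the standard regularizers give $\Theta=O(D^2/(p-1))$ for $p\in(1,2]$, and $\Theta=O(D^2\log d)$ for $p=1$ and $d\ge2$. Corollary~\ref{cor:dp} then has the excess risk of Corollary~2, \cite{GST26}, without their Assumption~1.

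For $\ell_p$ norms one can also keep their choice of $\vhi$, and hence their subroutines for each iteration. Indeed, scale so that $D=1$, let $p>1$ have conjugate exponent $p^*$, and take $\vhi=\frac1d\norm{\cdot}_{p^*}^2$. This function satisfies \eqref{eq:half} and is $\frac{2}{d(p-1)}$-smooth in $\norm{\cdot}_{p^*}$, so the proof of Lemma~\ref{lem:regularizer} applies with $\sigma=\frac{d(p-1)}2$. The case $p=1$ reduces to $p=1+1/\log(ed)$. For general norms we claim only the query bound.

\section{Conclusion}\label{sec:conclusion}

For relatively strongly log-concave targets, the LLT proximal sampler obeys the same worst-case bound as the Bregman proximal point method, and needs no warm start. We leave two questions open.

\paragraph{Perturbed targets.} Theorem~\ref{thm:main} uses log-concavity of the backward conditionals, while Theorem~\ref{thm:lsi} uses an inequality that relative strong log-concavity does not imply. We do not know a hypothesis that covers both cases and is stable under bounded perturbations of $V$.

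\paragraph{Cost per iteration.} We have bounded iterations and value queries. It would be useful to find conditions on $r$ under which the LLT of Lemma~\ref{lem:regularizer} admits fast forward and backward steps, as the logarithmic barrier does \cite{GSTY26}.

\appendix

\section{Lower Bounds and Counterexamples}\label{app:lower}

In both examples, the chain lingers in a set $A$ of very small $\pi$-measure. We then use the bounds
\begin{equation}\label{eq:event}
\dkl(\mu\|\pi)\ge\mu(A)\log\frac1{\pi(A)}-\log2,\qquad\ren_q(\mu\|\pi)\ge\log\frac1{\pi(A)}+\frac q{q-1}\log\mu(A),
\end{equation}
which follow from Fact~\ref{fact:dv} and H\"older's inequality respectively.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Add a constant to $\vhi$ so that $\psi(0)=0$. Implied constants may depend on $\alpha,\tau,k,\theta$ and $q$.

\emph{The transform.} Since $\vhi''\ge1$, the Brascamp--Lieb inequality gives $0<\psi''\le1$. For $Y\sim\tilt_x\exp(-\vhi)$, integration by parts gives $\E[Y-e^{-Y}]=x$, so $\psi'(x)>x$. Hence for $x\ge0$,
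\[x<\psi'(x)\le x+O(1),\qquad0\le\psi(x)=O(1+x^2).\]
For $x\ge1$ we have $-xy-e^{-y}\le x\log x$ for all $y$, so $\psi(-x)\le x\log x+O(1)$. As $\exp(-\vhi)$ has full support, $\psi$ is bounded below and grows superlinearly in both directions.

\emph{The instance.} Let $t\to\infty$, and define
\[B\defeq e^{\sqrt t},\qquad V(x)\defeq\alpha\psi(x)+\theta t\,|x+B|,\qquad\mu_0\defeq\mathsf{Unif}([t,t+1]),\qquad A\defeq[0,\infty).\]
On $[-B,-B+1]$ we have $V=O(B\log B)=o(tB)$. Since also $\psi$ is bounded below, $|\log\int e^{-V}|=o(tB)$. Therefore
\begin{equation}\label{eq:static}
\log\frac{\dd\mu_0}{\dd\pi}=(\theta+o(1))tB\ \text{ uniformly on }[t,t+1],\qquad\log\frac1{\pi(A)}\ge(\theta-o(1))tB.
\end{equation}
Let $Z\sim\pi$. By Fact~\ref{fact:dilate}, $\E[V(Z)]\le V(-B)+1=o(tB)$. As $\psi$ is bounded below, this implies $\E|\psi(Z)|=o(tB)$ and $\E|Z+B|=o(B)$. So under any coupling of $Z$ with $X\sim\mu_0$,
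\[\E[D^\psi(Z\|X)]=\E\Brack{\psi(Z)-\psi(X)+\psi'(X)(X-Z)}=(1+o(1))tB.\]
Thus $W=(1+o(1))tB$. By \eqref{eq:static}, the KL and R\'enyi divergences of $\mu_0$ are $(\theta+o(1))W$. By data processing, it remains to prove the lower bounds in (1) and (2).

\emph{The backward step.} Write $X_j,Y_j$ for the iterates. For $y\in\R$, let $\nu_y\propto\exp(-U)$ with $U(x)\defeq(\tau+\alpha)\psi(x)-(y-\theta t)x$. The ratio $\pi^y/\nu_y$ is proportional to $\exp(\theta t(x-|x+B|))$, which is nondecreasing, so $\pi^y$ stochastically dominates $\nu_y$. Integration by parts gives $\E_{\nu_y}[(U')^2]=\E_{\nu_y}[U'']\le\tau+\alpha$. Since $U'$ is increasing, domination and Markov's inequality give
\begin{equation}\label{eq:back}
\Pr\Brack{(\tau+\alpha)\psi'(X_{j+1})\le y-\theta t-\sqrt t\ \Big|\ Y_j=y}\le\frac{\tau+\alpha}t .
\end{equation}

\emph{Part (1).} Given $X_j$, the variable $Y_j$ has mean $\tau\psi'(X_j)$ and variance at most $\tau$. Let $c\defeq\theta t+2\sqrt t$ and $\lambda\defeq1+\frac\alpha\tau$. By Chebyshev's inequality and \eqref{eq:back}, with probability $1-O(1/t)$ we have $(\tau+\alpha)\psi'(X_{j+1})\ge\tau\psi'(X_j)-c$ for all $j<k$. Since $\psi'(X_0)\ge t$, on this event
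\[\psi'(X_k)\ge\lambda^{-k}\Par{t-\frac{\lambda^k-1}{\alpha}\,c}.\]
By the assumption on $\theta$, the right side tends to infinity, so it eventually exceeds $\psi'(0)$. Hence $\mu_k(A)\to1$, and \eqref{eq:event} and \eqref{eq:static} give $\dkl(\mu_k\|\pi)\ge(\theta-o(1))tB$.

\emph{Part (2).} For $x\in A$, the law $\tilt_x\exp(-\vhi)$ stochastically dominates $\exp(-\vhi)$. So from any $X_j\in A$, all $\tau$ summands of $Y_j$ exceed $(\theta+1)t$ with probability at least $e^{-O(t^2)}$. In that case, for large $t$, \eqref{eq:back} shows that $X_{j+1}\in A$ with probability at least $\frac12$. Thus $\mu_j(A)\ge e^{-O(jt^2)}$ for all $j$. For $j\le J\defeq B/t^2$, \eqref{eq:event} and \eqref{eq:static} give $\ren_q(\mu_j\|\pi)\ge(\theta-o(1))tB-O(B)$. Finally, $J=W^{1-o(1)}$ because $\log B=\sqrt t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharplsi}]
We work in the coordinate $s=\log x$, and let $\pi$ be the law under which $s\sim\mathcal N(0,\frac1\alpha)$. Since $f'(x)^2/\psi''(x)=(\frac{\dd f}{\dd s})^2$, the $\alpha$-$\psi$-LSI for $\pi$ is the Gaussian log-Sobolev inequality. Let $B\to\infty$, and let $\mu_0$ be $\pi$ conditioned on $\{s\le-B\}$. Its KL and R\'enyi divergences all equal $R_0=-\log\pi(s\le-B)=(1+o(1))\frac{\alpha B^2}2$.

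Let $S_j\defeq\log X_j$ and $\bar S_j\defeq\max(S_j,-B)$. The forward step gives $Y_j=-\Gamma e^{-S_j}$, where $\Gamma$ is a sum of $\tau$ independent standard exponentials. In particular $\Pr[\Gamma<B^{-2}]\le B^{-2}$. Given $S_j$ and $\Gamma$, the log-density of $S_{j+1}$ at $s$ has derivative
\[\tau-\Gamma e^{s-S_j}-\alpha s.\]
If $\Gamma\ge B^{-2}$ and $s\ge\bar S_j+4\log B$, this is at most $\tau-B^2+\alpha B\le-2$ for large $B$. In that range, a shift by $\log B$ lowers the density by a factor of at least $B^2$. Hence $\Pr[\bar S_{j+1}>\bar S_j+5\log B]\le2B^{-2}$.

As $\bar S_0=-B$, the set $A\defeq\{s\le-B+5k\log B\}$ has $\mu_k(A)\ge1-2kB^{-2}$. For $k=o(B/\log B)$, we have $\mu_k(A)\to1$ and $\log\frac1{\pi(A)}=(1-o(1))R_0$. The claim follows from \eqref{eq:event} and data processing.
\end{proof}

\end{document}
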